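# A short proof of the Kollár–Ohsawa–Matsumura vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Matsumura's vanishing and decomposition theorems for the sheaves $R^qf_*(K_X\otimes E)$. Their higher cohomology groups are direct summands of the *first* cohomology groups of the sheaves of $\bar\partial$-closed forms, so the vanishing theorem reduces to an additive Cousin problem. We do not assume Takegoshi's harmonic theory. The only estimate used is the classical one on a smoothly bounded pseudoconvex domain.

## 1. Introduction

Let $f\colon X\to Y$ be a proper holomorphic map from a Kähler manifold $(X,\omega)$ of dimension $n$ to a complex analytic space. All spaces are Hausdorff and second countable. Let $(E,h)$ be a holomorphic vector bundle on $X$ with a smooth Hermitian metric, and put
$$\mathcal R^q=R^qf_*(K_X\otimes E).$$
Curvature inequalities are meant in the sense of Nakano.

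A *Hermitian form* on $Y$ is a form that is locally the restriction of a smooth positive $(1,1)$-form under an embedding into some $\mathbb C^m$. Kähler forms on $Y$ are examples. The manifold $X$ is *weakly pseudoconvex* if it has a smooth plurisubharmonic exhaustion function.

**Theorem A** ([Mat, Theorem 1.3]). *Suppose that $X$ is weakly pseudoconvex and that $i\Theta_h(E)\ge f^*\sigma\otimes\mathrm{id}_E$ for a Hermitian form $\sigma$ on $Y$. Then*
$$H^p(Y,\mathcal R^q)=0\qquad\text{for all }p>0,\ q\ge0 .$$
*In particular, $H^q(X,K_X\otimes E)\cong H^0(Y,\mathcal R^q)$.*

**Theorem B** ([Mat, Theorem 1.1], in the stronger form of [Fs]). *Suppose only that $i\Theta_h(E)\ge0$. Then there are natural injective maps $\varphi_{p,q}\colon H^p(Y,\mathcal R^q)\to H^{p+q}(X,K_X\otimes E)$, determined by $\omega$ and $h$, such that*
$$H^\ell(X,K_X\otimes E)=\bigoplus_{p+q=\ell}\operatorname{Im}\varphi_{p,q}\qquad\text{for all }\ell\ge 0 .$$

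In [Mat] it is also assumed that $f$ is surjective and $\sigma$ is Kähler. We need neither assumption.

### Previous proofs

Ohsawa [Ohs] proved Theorem A for compact $X$ and $q=0$. Kollár [Kol] proved it for projective varieties when $E$ is the pull-back of an ample line bundle. Matsumura [Mat] proved the general case, settling a conjecture of Fujino [Fn1]. His proof has three stages.

1. It quotes Takegoshi's theory [Tak, Theorems 4.3 and 5.2]. Over each Stein open subset of $Y$, cohomology classes have unique harmonic representatives. These are independent of the exhaustion function used to define them, and are compatible with restriction.
2. It constructs $\varphi_{p,q}$ by a $p$-step Čech–Dolbeault chase. Further chases show that this map is well defined and injective.
3. It shows that the resulting $(n,p+q)$-form is exact. This uses a coordinate estimate for the inverse of a regularized curvature operator.

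Fujisawa [Fs] gave a short derived-category proof of the decomposition in stage 2, again quoting Takegoshi. Qing and Zhou [QZ] extended the results to line bundles with singular metrics, and Meng, Qing and Zhou [MQZ] refined them further. Their argument has the same three stages, with an extension of Takegoshi's theorem in the first (see [MQZ, §§2.3 and 3]).

There are other approaches under additional hypotheses. Fujino [Fn2] uses injectivity theorems when $Y$ is projective. Zhao [Zh] uses an $L^2$ resolution of $\mathcal R^q$ when $Y$ is a compact Kähler manifold.

### What is new

The contribution of this note is the proof. Let $\mathcal Z^q$ be the direct image on $Y$ of the sheaf of $\bar\partial$-closed $E$-valued $(n,q)$-forms. When $i\Theta_h(E)\geq 0$, we show that
$$H^1(Y,\mathcal Z^{\ell-1})\;\cong\;\bigoplus_{p=1}^{\ell}H^p(Y,\mathcal R^{\ell-p}).\tag{$*$}$$
Under the hypotheses of Theorem A, the left side vanishes by the usual solution of the Cousin problem. The three stages change as follows.

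1. Takegoshi's theory is replaced by Proposition 2, which is proved here in full. We call a closed form $u$ harmonic if $\rho u$ is coclosed for *every* smooth function $\rho$ on $Y$. This condition is local and involves no exhaustion function, so there is no independence or compatibility to prove. Uniqueness is one integration by parts. Existence is needed only for germs, and is one orthogonal projection.
2. The Čech–Dolbeault chases disappear. For Theorem A we never construct $\varphi_{p,q}$ or represent a class in $H^p(Y,\mathcal R^q)$ by a form. Only $1$-cocycles occur.
3. The curvature operator is neither regularized nor inverted. The coordinate estimate is replaced by the evident inequality $i\partial\rho\wedge\bar\partial\rho\le C\sigma$.

Several ideas come from earlier work. Splitting off cohomology by a sheaf of harmonic forms is Takegoshi's idea, made explicit by Fujisawa. The Bochner argument in Proposition 2 follows Enoki [Eno] and Takegoshi. Harmonic forms on sublevel sets, for a fixed incomplete metric, also appear in [QZ]. That $f^*\sigma$ controls the derivatives of a partition of unity on $Y$ is the observation underlying [Ohs] and [Mat].

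## 2. Notation and classical tools

We may assume that $Y$ is reduced, since this does not change the cohomology groups in question. A function on $Y$ is *smooth* if it is locally the restriction of a smooth function under a local embedding. This notion does not depend on the embedding, and smooth partitions of unity exist.

Smooth functions on $Y$ will be real valued. We use the same letter for a function or form on $Y$ and for its pull-back to $X$, which is computed through local embeddings. We write $X_U=f^{-1}(U)$. Integrals are taken with respect to $\omega^n/n!$.

### The sheaves

For open $U\subset Y$, let $\mathcal L^q(U)$ be the Fréchet space of $E$-valued $(n,q)$-forms $u$ on $X_U$ such that $u$ and $\bar\partial u$ are locally square integrable. Put $\mathcal L^{-1}=0$. Define sheaves on $Y$ by
$$\mathcal Z^q=\ker(\bar\partial\colon\mathcal L^q\to\mathcal L^{q+1}),\qquad 
\mathcal B^q=\operatorname{im}(\bar\partial\colon\mathcal L^{q-1}\to\mathcal L^{q}).$$
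Thus a section of $\mathcal B^q$ is a form that is exact locally over $Y$. Dolbeault's theorem with $L^2_{\rm loc}$ coefficients gives
$$H^q(X_U,K_X\otimes E)=\mathcal Z^q(U)/\bar\partial\mathcal L^{q-1}(U),\qquad\text{hence}\qquad \mathcal R^q=\mathcal Z^q/\mathcal B^q .$$
The sheaves $\mathcal L^q$ are modules over the smooth functions on $Y$. They are therefore fine, and have no higher cohomology.

### Two pointwise formulas

For a $(0,1)$-form $\alpha$, let $\alpha^*$ be the pointwise adjoint of $\alpha\wedge\cdot$. Let $\vartheta$ be the formal adjoint of $\bar\partial$ with respect to $\omega$ and $h$. Taking adjoints in the Leibniz rule gives, for real smooth $\rho$,
$$\vartheta(\rho u)=\rho\,\vartheta u-(\bar\partial\rho)^*u. \tag{1}$$

For a real $(1,1)$-form $\theta$ and an $E$-valued $(n,q)$-form $v$, put $Q_\theta(v)=\langle\theta\wedge\Lambda_\omega v,v\rangle$. If $\omega=i\sum e_j\wedge\bar e_j$ and $\theta=i\sum\lambda_je_j\wedge\bar e_j$ at a point, then
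$$Q_\theta(v)=\sum_j\lambda_j\,|\bar e_j^{\,*}v|^2$$
by [Dem, Chapter VI, (5.8)]. Hence $Q_\theta$, which is linear in $\theta$, increases with $\theta$, and $Q_{i\bar\alpha\wedge\alpha}(v)=|\alpha^*v|^2$.

Now let $\rho$ be a smooth function and $\sigma$ a Hermitian form on an open subset of $Y$. Locally in an ambient $\mathbb C^m$ we have $i\partial\rho\wedge\bar\partial\rho\le C\sigma$ for some constant $C$. This inequality pulls back to $X$. So, locally over $Y$,
$$|(\bar\partial\rho)^*v|^2\le C\,Q_\sigma(v)\qquad\text{for all }v. \tag{2}$$

### Results quoted

Besides Dolbeault's theorem, Sard's theorem, interior elliptic regularity, and general sheaf theory and functional analysis, we use the following textbook results.

**The basic estimate.** *Let $\psi$ be a smooth plurisubharmonic function on an $n$-dimensional Kähler manifold. Let $r$ be a regular value of $\psi$ such that $\Omega=\{\psi<r\}$ is relatively compact. Let $E$ be a Hermitian holomorphic vector bundle with curvature $\ge\theta\otimes\mathrm{id}_E$, where $\theta\ge0$ is a smooth $(1,1)$-form. Let $\bar\partial^*$ be the Hilbert space adjoint of the maximal $\bar\partial$ operator on $L^2(\Omega)$. Then, for $q\ge1$, every $E$-valued $(n,q)$-form $v\in\ker\bar\partial\cap\operatorname{Dom}\bar\partial^*$ satisfies*
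$$\int_\Omega Q_\theta(v)\le\|\bar\partial^*v\|^2_\Omega. \tag{3}$$

This is the Nakano–Morrey–Kohn–Hörmander inequality. It is the Bochner–Kodaira–Nakano formula with boundary term, combined with Hörmander's density lemma. See [Hör] and, for bundles on manifolds, [MM, §§1.4 and 3.5]. The boundary of $\Omega$ may be empty.

**Coherent sheaves** [GR1, GR2].

- Higher direct images of coherent sheaves under proper holomorphic maps are coherent (Grauert).
- Coherent sheaves on a ball $D\subset\mathbb C^m$ have no higher cohomology (Cartan's Theorem B).
- For a coherent subsheaf $\mathcal N\subset\mathcal O_D^N$, the space $\mathcal N(D)$ is closed in $\mathcal O(D)^N$ under locally uniform convergence (Cartan's closure theorem).

## 3. Closed forms split

Given $y\in Y$, embed a neighbourhood $W$ of $y$ as a closed analytic subset of a ball in $\mathbb C^m$ centred at $y=0$. Put $\psi=|z|^2$ and $W_r=W\cap\{\psi<r\}$.

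The following standard fact needs neither positivity nor the Kähler condition (cf. [Pri]). We include its proof for completeness.

**Lemma 1.** *For all small $r>0$, the subspace $\bar\partial\mathcal L^{q-1}(W_r)$ of $\mathcal Z^q(W_r)$ is closed under $L^2_{\rm loc}$ convergence.*

*Proof.* Regard the $\mathcal R^k$ as coherent sheaves on the ball $D=\{\psi<r\}\subset\mathbb C^m$. By Theorem B of Cartan and the Leray spectral sequence,
$$\mathcal R^q(D)=H^q(X_{W_r},K_X\otimes E)=\mathcal Z^q(W_r)/\bar\partial\mathcal L^{q-1}(W_r).$$
For small $r$, the sheaf $\mathcal R^q|_D$ is generated by the classes of finitely many forms $u_1,\dots,u_N\in\mathcal Z^q(W_r)$. Let $\mathcal N\subset\mathcal O_D^N$ be the sheaf of relations between these classes, and consider the continuous linear map of Fréchet spaces
$$T\colon\mathcal O(D)^N\times\mathcal L^{q-1}(W_r)\to\mathcal Z^q(W_r),\qquad T(a,w)=\sum_k a_ku_k+\bar\partial w .$$
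It is surjective because $H^1(D,\mathcal N)=0$. By the open mapping theorem it is a quotient map. The preimage of $\bar\partial\mathcal L^{q-1}(W_r)$ is $\mathcal N(D)\times\mathcal L^{q-1}(W_r)$, which is closed. $\square$

Define a subsheaf $\mathcal H^q\subset\mathcal Z^q$ by
$$\mathcal H^q(U)=\{u\in\mathcal Z^q(U):\ \vartheta(\rho u)=0\text{ on }X_U\text{ for every smooth function }\rho\text{ on }Y\},$$
where the equation is meant in the sense of distributions. Taking $\rho=1$ shows that such forms satisfy $\bar\partial u=\vartheta u=0$. They are therefore smooth, by ellipticity.

**Proposition 2.** *If $i\Theta_h(E)\ge0$, then $\mathcal Z^q=\mathcal H^q\oplus\mathcal B^q$. In particular, $\mathcal H^q\cong\mathcal R^q$.*

*Proof.* For $q=0$ we have $\mathcal H^0=\mathcal Z^0$ and $\mathcal B^0=0$. Let $q\ge1$. It suffices to check the statement on stalks.

*The intersection is zero.* Suppose that $u\in\mathcal H^q(U)$ and $u=\bar\partial w$ with $w\in\mathcal L^{q-1}(U)$. Let $\rho\ge0$ be smooth with compact support in $U$. Since $f$ is proper, $\rho u$ is a test form on $X_U$, and
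$$\int\rho|u|^2=\int\langle\bar\partial w,\rho u\rangle=\int\langle w,\vartheta(\rho u)\rangle=0.$$
As $\rho$ is arbitrary, $u=0$.

*The sum is everything.* Represent a given germ at $y$ by $v\in\mathcal Z^q(W)$, with $W$ as above. Choose a small regular value $r>0$ of $\psi$ on $X_W$. Then $\Omega=X_{W_r}$ is relatively compact in $X_W$, so $v$ is square integrable on $\Omega$.

We work in $L^2(\Omega)$ with the metric $he^{-\psi}$. Its curvature is at least $\sigma_0\otimes\mathrm{id}_E$, where $\sigma_0=i\partial\bar\partial\psi$ is a Hermitian form on $W$. Decompose
$$v=u+b,\qquad u\perp\operatorname{Im}\bar\partial,\qquad b\in\overline{\operatorname{Im}\bar\partial}.$$
By Lemma 1, $b\in\mathcal B^q(W_r)$. It remains to show that the closed form $u=v-b$ lies in $\mathcal H^q(W_r)$.

Orthogonality says that $u\in\operatorname{Dom}\bar\partial^*$ and $\bar\partial^*u=0$. In particular $\vartheta(e^{-\psi}u)=0$. Moreover, (3) gives $Q_{\sigma_0}(u)=0$ almost everywhere. By (2), $(\bar\partial\tau)^*u=0$ for every smooth function $\tau$ on $W_r$. Given $\rho$, take $\tau=\rho e^{\psi}$. Then (1) gives
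$$\vartheta(\rho u)=\vartheta(\tau\, e^{-\psi}u)=\tau\,\vartheta(e^{-\psi}u)-e^{-\psi}(\bar\partial\tau)^*u=0. \qquad\square$$

## 4. The Cousin problem

**Proposition 3.** *Under the hypotheses of Theorem A, $H^1(Y,\mathcal Z^q)=0$ for all $q\ge0$.*

*Proof.* Let $(u_{jk})$ be a Čech $1$-cocycle of $\mathcal Z^q$ on a locally finite open cover $(U_j)$ of $Y$. Let $(\rho_j)$ be a subordinate smooth partition of unity. The forms $b_j=\sum_l\rho_lu_{lj}\in\mathcal L^q(U_j)$ satisfy $b_k-b_j=u_{jk}$. Hence the forms
$$\bar\partial b_j=\sum_l\bar\partial\rho_l\wedge u_{lj}$$
glue to a form $g\in\mathcal Z^{q+1}(Y)$. It suffices to find $w\in\mathcal L^q(Y)$ with $\bar\partial w=g$, for then $(u_{jk})$ is the coboundary of the closed forms $b_j-w$.

We have $\langle v,g\rangle=\sum_l\langle(\bar\partial\rho_l)^*v,u_{lj}\rangle$. By (2), there is therefore a function $G\in L^2_{\rm loc}(X)$ such that, almost everywhere,
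$$|\langle v,g\rangle|\le G\cdot Q_\sigma(v)^{1/2}\qquad\text{for all $E$-valued $(n,q+1)$-forms }v. \tag{4}$$
Indeed, locally over $Y$ a constant times a finite sum of the $|u_{lj}|$ will do, and these local choices can be patched by a partition of unity.

Let $\Phi$ be a smooth plurisubharmonic exhaustion of $X$, and let $\chi$ be a smooth convex increasing function. Replacing $h$ by $he^{-\chi\circ\Phi}$ preserves the curvature hypothesis, and replaces $G^2$ by $G^2e^{-\chi\circ\Phi}$. Taking $\chi$ large enough, we may assume that $\int_XG^2\le1$.

Let $\Omega=\{\Phi<r\}$ for a regular value $r$, and work in $L^2(\Omega)$. Given an $(n,q+1)$-form $v\in\operatorname{Dom}\bar\partial^*$, let $v_1$ be its orthogonal projection onto $\ker\bar\partial$. Then $v-v_1$ is orthogonal both to $g$ and to $\operatorname{Im}\bar\partial$. In particular $v_1\in\operatorname{Dom}\bar\partial^*$ and $\bar\partial^*v_1=\bar\partial^*v$. By (4), the Cauchy–Schwarz inequality and (3),
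$$|(v,g)_\Omega|^2=|(v_1,g)_\Omega|^2\le\int_\Omega Q_\sigma(v_1)\le\|\bar\partial^*v\|_\Omega^2 .$$
So $\bar\partial^*v\mapsto(v,g)_\Omega$ is a well-defined functional of norm at most $1$. The Hahn–Banach and Riesz theorems give a form $w_r$ with $\|w_r\|_\Omega\le1$ and $\bar\partial w_r=g$ on $\Omega$.

Extend $w_r$ by zero and let $r\to\infty$ through regular values. A subsequence converges weakly in $L^2(X)$, and its limit $w$ satisfies $\bar\partial w=g$ on $X$. $\square$

## 5. Proof of the theorems

In both theorems $i\Theta_h(E)\ge0$, so Proposition 2 applies. Since $\mathcal L^{q-1}$ is fine, the exact sequence
$$0\to\mathcal Z^{q-1}\to\mathcal L^{q-1}\to\mathcal B^q\to0$$
gives
$$\mathcal B^q(Y)/\bar\partial\mathcal L^{q-1}(Y)\cong H^1(Y,\mathcal Z^{q-1}),\qquad H^p(Y,\mathcal B^q)\cong H^{p+1}(Y,\mathcal Z^{q-1})\quad(p\ge1). \tag{5}$$
Combining the second isomorphism with Proposition 2, we get
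$$H^p(Y,\mathcal Z^q)\cong H^p(Y,\mathcal R^q)\oplus H^{p+1}(Y,\mathcal Z^{q-1})\qquad(p\ge1,\ q\geq 0).$$
Start from $(p,q)=(1,\ell-1)$ and iterate until $\mathcal Z^{-1}=0$ is reached. This gives
$$H^1(Y,\mathcal Z^{\ell-1})\cong\bigoplus_{p=1}^{\ell}H^p(Y,\mathcal R^{\ell-p}),$$
which is $(*)$.

**Proof of Theorem A.** By Proposition 3, the left side of $(*)$ vanishes for every $\ell\geq 1$. Hence $H^p(Y,\mathcal R^q)=0$ for all $p>0$ and $q\ge0$. The last assertion follows from the Leray spectral sequence. $\square$

**Proof of Theorem B.** Proposition 2, the first isomorphism in (5), and $(*)$ give
$$
\begin{aligned}
H^\ell(X,K_X\otimes E)&=\mathcal H^\ell(Y)\oplus\big(\mathcal B^\ell(Y)/\bar\partial\mathcal L^{\ell-1}(Y)\big)\\
&\cong H^0(Y,\mathcal R^\ell)\oplus H^1(Y,\mathcal Z^{\ell-1})\;\cong\bigoplus_{p+q=\ell}H^p(Y,\mathcal R^q).
\end{aligned}
$$
Let $\varphi_{p,q}$ be the inclusions of the summands. They are built from connecting homomorphisms and the splitting of Proposition 2. So they depend only on $\omega$ and $h$, and they commute with restriction to open subsets of $Y$. $\square$

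**Remark.** These maps agree with Matsumura's, up to the sign convention for connecting homomorphisms. By (1), sections of $\mathcal H^q$ over a Stein open set are harmonic in Takegoshi's sense, and the chase in [Mat, §3.2] is the Čech description of the inverses of the connecting maps in (5). This comparison is not used above.
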